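\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{On the many-particle limit and the stability of car-following models with reaction times, up to the sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study car-following models in which each driver adapts to the gap ahead with a lag. They include Newell's delayed model and the optimal velocity model. Let $\tau$ be the mean reaction time and $L$ the largest slope of the speed-gap law. Linear theory suggests that the Lighthill-Whitham-Richards model is the many-particle limit when $2L\tau<1$. Earlier proofs require smaller reaction times, for which a comparison principle holds.

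For concave laws we prove convergence, with a rate, in the whole range $2L\tau<1$ and with no restriction on the size or the variation of the data. For a general law $V$ we show that a uniform flow of gap $b$, with $0<2\tau V'(b)<1$ and $V''(b)\neq0$, is stable in the supremum norm for all times. Convergence then holds for all nearby data. The proofs replace variation bounds with a local comparison between the particles and the macroscopic model.

Finally, we show that convergence fails for arbitrarily small perturbations if $2\tau V'(b)>1$, and that concavity cannot be dropped from the result for large data.
\end{abstract}

\section{Introduction}

Drivers react late, and the lag decides whether a line of cars damps a disturbance or turns it into stop-and-go waves. We determine how large the lag may be if the line is to obey a scalar conservation law on large scales.

\subsection{Microscopic and macroscopic models of a single lane}

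In the follow-the-leader model, the speed of a car is a function $V$ of the gap in front of it. Its macroscopic counterpart is the Lighthill-Whitham-Richards (LWR) model \cite{LW,Ri}
\begin{equation}\label{e:LWR}
\rho_t+\bigl(\rho\,V(1/\rho)\bigr)_x=0 .
\end{equation}
Two classical refinements account for a reaction time $\tau$. Newell \cite{Ne} lets the speed depend on the gap seen at time $t-\tau$. In the optimal velocity model of Bando et al.\ \cite{Ba}, the speed relaxes to its target value on the time scale $\tau$. Under hyperbolic scaling, $\tau$ is as small as the distance between cars, and both models formally reduce to \eqref{e:LWR}. Our goal is to decide when this is true.

\subsection{A state of the art}

Without reaction time, convergence to the entropy solution of \eqref{e:LWR} is proved in \cite{DR,DFR,HR}. The proofs use the maximum principle, together with either decay of the total variation or a discrete Oleinik estimate.

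With a reaction time, linear theory gives two thresholds. A car approaches a standing obstacle without oscillating if $\tau V'\leq1/e$ in the delayed model \cite{HMPR}, and if $\tau V'\leq1/4$ in the optimal velocity model. Small disturbances are damped along a line of cars under the weaker condition
\[
2\tau V'<1,
\]
known as string stability \cite{CHM,Ba}. Accordingly, a formal expansion adds to the macroscopic model a viscosity proportional to $1-2\tau V'$, cf.\ \cite{Wh,TCHS}.

The rigorous results known to us stop at the first threshold. Forcadel and Salazar \cite{FS}, building on \cite{FIM}, treat the optimal velocity model for $\tau\sup V'\leq1/4$. Firozaly \cite{Fi} treats the delayed model for $\tau\sup V'<1/e$, and gives a counterexample for larger delays. Both works rest on a comparison principle. Between the two thresholds the gaps overshoot, so that the maximum principle and the decay of the variation are lost. To our knowledge, the limit in this range has remained open.

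\subsection{The model}

Cars are labelled by $i\in\Z$, with car $i+1$ ahead of car $i$. Their positions solve
\begin{equation}\label{e:model}
\dot x_i(t)=\int_{[0,\infty)}V\bigl(y_i(t-s)\bigr)\,\mu_i(\mathrm ds),\qquad y_i:=x_{i+1}-x_i,\qquad t>0 .
\end{equation}
Here $V\colon\R\to\R$ is locally Lipschitz, and the probability measure $\mu_i$ is the memory of driver $i$. Newell's model corresponds to $\mu_i=\delta_\tau$. The choice $\mu_i=\tau^{-1}e^{-s/\tau}\dd s$ gives the optimal velocity model $\tau\ddot x_i=V(y_i)-\dot x_i$. Drivers may differ, provided that $K_i(s):=\mu_i\bigl((s,\infty)\bigr)$ satisfies
\begin{equation}\tag{K}\label{K}
\int_0^\infty K_i(s)\dd s\leq\tau,\qquad K_i(s)\leq Me^{-s/M},\qquad i\in\Z,\ s\geq0 .
\end{equation}
The integral is the mean reaction time of driver $i$.

The data are $x_0(0)$ and Borel functions $y_i$ on $(-\infty,0]$ such that, for some $0<y_*\leq y^*$,
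\begin{equation}\tag{I}\label{I}
y_*\leq y_i(t)\leq y^*,\qquad i\in\Z,\ t\leq0 .
\end{equation}
No continuity in $t$ is required. In the optimal velocity model, this amounts to arbitrary initial speeds in $V([y_*,y^*])$. We consider solutions whose gaps are bounded, uniformly in $i$, on bounded time intervals. There is at most one.

In the label variable $\xi$, the LWR model reads
\begin{equation}\label{e:HJ}
X_t=V(X_\xi).
\end{equation}
For a Lipschitz datum with slopes in $[y_*,y^*]$, this equation has a unique Lipschitz viscosity solution. Its slopes stay in $[y_*,y^*]$, it depends only on the values of $V$ in that interval, and the solution map is a contraction in the supremum norm. The derivative $X_\xi$ is the entropy solution of $Y_t=V(Y)_\xi$. Hence, by \cite{Wa}, the formula $\rho(t,X(t,\xi))=1/X_\xi(t,\xi)$ defines the entropy solution of \eqref{e:LWR}.

For large data we assume that
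\begin{equation}\tag{V}\label{V}
\begin{aligned}
&V\text{ is concave, non-decreasing, non-constant and $L$-Lipschitz on }\R,\\
&v_{\max}:=\sup V<\infty,\qquad v_{\max}-V(y)\leq M/y\quad\text{for }y\geq1 .
\end{aligned}
\end{equation}
For $y>0$, concavity of $V$ is the usual concavity of the flux in \eqref{e:LWR}. Examples are the triangular law $\min\{1,y-1\}$, and the Greenshields law $1-1/y$ continued by its tangent for $y<1$.

Under \eqref{V} we use the Hopf-Lax formula \cite{La,Ev}. With $V^*(\lambda):=\sup_y\{V(y)-\lambda y\}$, it reads
\begin{equation}\label{e:HL}
X(t+h,\xi)=\min_{0\leq\lambda\leq L}\bigl\{X(t,\xi+\lambda h)+hV^*(\lambda)\bigr\},\qquad t\geq0,\ h>0 .
\end{equation}
Let $\Lambda(t,\xi)$ be the largest minimizer in the formula that expresses $X(t,\xi)$ through $X(0,\cdot)$. Almost everywhere, $\Lambda$ is a supergradient of $V$ at $X_\xi$. Moreover $\xi+t\Lambda(t,\xi)$ is non-decreasing in $\xi$, which is Oleinik's bound
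\begin{equation}\label{e:Ol}
\partial_\xi\Lambda\geq-1/t .
\end{equation}

\subsection{Summary of the results and outline of the paper}

We show that the threshold for the many-particle limit is that of string stability. This holds for large data if $V$ is concave, and near any uniform flow with $V'>0$ and $V''\neq0$ if it is not.

A similar difficulty arises in the work of Andreianov, Rosini and Stivaletta \cite{ARS} on Hughes' model, where a global variation bound on the particles is also unavailable. They alter the particles outside a region of interest, reduce locally to the LWR dynamics, and let the regularizing effect of the concave flux replace the missing bound. Following them, we use this effect in parts of Corollary~\ref{c:limit} and Theorem~\ref{t:small}. In their problem the obstruction is confined to one curve. Here it is present everywhere, and our proofs rest on a new estimate.

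That estimate is an entropy balance in which each car has an exponential weight, depending on how far it lags behind a uniform flow. It yields an approximate comparison principle with uniform flows. The unweighted balance is a nonlinear form of the classical $L^2$ string stability computation.

Several ingredients are borrowed. A single entropy selects the solution for a convex flux \cite{Pa}, and testing the entropy inequality with a function of the potential is the idea of De Lellis, Otto and Westdickenberg \cite{DOW}. We combine it with relative entropy \cite{Daf} and with exponential weights in the manner of Davies \cite{Dav}. Mollified solutions are used as in Krylov \cite{Kr}, and \eqref{e:Ol} upgrades weak convergence as in Nessyahu and Tadmor \cite{NT}. Deducing a microscopic bound from the limit equation, scale by scale, goes back to Avellaneda and Lin \cite{AL}. The periodic waves of Section~\ref{s:counter} come from a Hopf bifurcation, which is well known on ring roads \cite{GSW}.

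Section~\ref{s:main} contains the statements. Section~\ref{s:ring} reduces the problem to a ring, and Section~\ref{s:entropy} establishes the entropy balance. Large data are treated in Section~\ref{s:conv}, and the stability of uniform flows in Section~\ref{s:stab}. Section~\ref{s:counter} gives the counterexamples.

\section{Main results}\label{s:main}

Given a solution of \eqref{e:model}, let $x(t,\xi)$ be the piecewise affine interpolation of $x_i(t)$. Let $X$ be the viscosity solution of \eqref{e:HJ} with $X(0,\cdot)=x(0,\cdot)$.

\begin{theorem}[Convergence for large data]\label{t:large}
Assume \eqref{K}, \eqref{I}, \eqref{V} and $2L\tau<1$. Then the solution of \eqref{e:model} is global and
\begin{equation}\label{e:rate}
\sup_{i\in\Z}|x_i(t)-X(t,i)|\leq C(1+t)^{7/8}\log(2+t),\qquad t\geq0,
\end{equation}
where $C$ depends only on $V,\tau,M,y_*,y^*$.
\end{theorem}

To pass to macroscopic variables, take a measurable $\overline\rho\colon\R\to[1/y^*,1/y_*]$, and let $\overline X$ be the inverse of $x\mapsto\int_0^x\overline\rho$. Let $\rho$ and $\mathsf X$ solve \eqref{e:LWR} and \eqref{e:HJ} with data $\overline\rho$ and $\overline X$. For $0<\eps\leq1/2$, solve \eqref{e:model} with $x_i(0)=\overline X(\eps i)/\eps$ and with any past and kernels satisfying \eqref{I}, \eqref{K}. Set $\mathsf X^\eps(t,\xi):=\eps\,x(t/\eps,\xi/\eps)$.

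\begin{corollary}[Many-particle limit]\label{c:limit}
Under the assumptions of Theorem~\ref{t:large}, for all $T>0$,
\[
\|\mathsf X^\eps-\mathsf X\|_{L^\infty([0,T]\times\R)}\leq C_T\,\eps^{1/8}|\log\eps| .
\]
For every $t\geq0$, the measures $\eps\sum_i\delta_{\mathsf X^\eps(t,\eps i)}$ converge vaguely to $\rho(t,x)\dd x$. If $V$ is strictly concave in a neighbourhood of $[y_*,y^*]$, then the gaps $\mathsf X^\eps_\xi$ converge to $\mathsf X_\xi$ in $L^1_{\rm loc}((0,\infty)\times\R)$.
\end{corollary}

Assumption \eqref{V} lets a car back up when it is too close to its leader, and Theorem~\ref{t:large} does not exclude collisions. Near a uniform flow we can exclude them, and no global assumption on $V$ is needed.

\begin{theorem}[Stability and convergence near a uniform flow]\label{t:small}
Assume \eqref{K}. Let $V$ be $C^2$ near $b>0$, with
\[
V'(b)>0,\qquad 2\tau V'(b)<1,\qquad V''(b)\neq0 .
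\]
There exist $\delta_0,C>0$ such that, if \eqref{I} holds with $[y_*,y^*]=[b-\delta,b+\delta]$ and $0<\delta\leq\delta_0$, then the solution is global and
\begin{equation}\label{e:stab}
\sup_{t\geq0}\,\sup_{i\in\Z}|y_i(t)-b|\leq C\delta^{1/4}.
\end{equation}
Moreover, \eqref{e:rate} and all the conclusions of Corollary~\ref{c:limit} hold.
\end{theorem}

The constant $1/2$ is optimal in both theorems.

\begin{theorem}[Failure above the threshold]\label{t:above}
Let all drivers have the same kernel $\mu$, with mean $\tau$ and satisfying \eqref{K}. Let $V$ be $C^2$ near $b>0$, with $2\tau V'(b)>1$ and $V''(b)\neq0$. For each $\delta>0$ there are $\kappa\neq0$ and a solution with gaps in $[b-\delta,b+\delta]$ such that $x_i(t)-X(t,i)=\kappa t+O(1)$, uniformly in $i\in\Z$ and $t\geq0$.
\end{theorem}

Thus, for the Greenshields law above, the LWR limit holds for all data satisfying \eqref{I} if $\tau<1/2$, and fails if $\tau>1/2$. For the law $V(y)=\tanh(y-2)+\tanh2$ of \cite{Ba}, Theorems~\ref{t:small} and~\ref{t:above} decide the question near every uniform flow with $b\neq2$ and $2\tau V'(b)\neq1$.

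Our last result shows that for large data and general monotone laws, the thresholds $1/e$ and $1/4$ of \cite{Fi,FS} cannot be raised.

\begin{theorem}[Necessity of concavity]\label{t:cut}
Let $V(y)=\min\{1,(y-1)^+\}$. Consider Newell's model with $\tau>1/e$, or the optimal velocity model with $\tau>1/4$. There are data satisfying \eqref{I} with $y_*=1$ for which
\[
\limsup_{t\to\infty}\ t^{-1}\sup_i|x_i(t)-X(t,i)|>0 .
\]
\end{theorem}

\begin{remark}
We do not treat the borderline cases $2L\tau=1$ and $2\tau V'(b)=1$, inflection points of $V$, or data with vacuum. We do not claim that the exponents in \eqref{e:rate} and \eqref{e:stab} are optimal.
\end{remark}

\section{Reduction to a problem on a ring}\label{s:ring}

In Sections~\ref{s:ring}--\ref{s:conv} we assume \eqref{K}, \eqref{I}, \eqref{V} and $2L\tau<1$. The positive constants $c,C$ depend only on $V,\tau,M,y_*,y^*$.

The integrated form of \eqref{e:model} is a Volterra equation for $(x_i-x_i(0))_i\in\ell^\infty$ with a Lipschitz nonlinearity. It has a unique global solution, and Gronwall's lemma gives
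\begin{equation}\label{e:crude}
|x_i(t)-x_i(0)|\leq Ce^{2Lt}.
\end{equation}
It therefore suffices to prove \eqref{e:rate} at a large time $t=N$. As in \cite{ARS}, we first replace the particles that do not influence the region under study.

\begin{lemma}\label{l:ring}
Let $N\geq1$ and $j\in\Z$. There is a solution $\tilde x$ of a system satisfying \eqref{K}, \eqref{I}, with kernels and gaps $n$-periodic in $i$ and $N\leq n\leq CN$, such that
\[
|x_i(t)-\tilde x_i(t)|\leq Ce^{-N},\qquad X(t,i)=\tilde X(t,i)\qquad\text{for }0\leq t\leq N,\quad j\leq i\leq j+N+2 .
\]
\end{lemma}

\begin{proof}
Keep $x_j(0)$ and the kernels and data of the cars $j\leq i<j+n$, and repeat the latter periodically. The gaps remain periodic by uniqueness. Let $\Delta_l(t)$ be the maximum of $|x_i(s)-\tilde x_i(s)|$ over $j\leq i\leq j+l$ and $0\leq s\leq t$. Then $\Delta_l(t)\leq2L\int_0^t\Delta_{l+1}$ for $l<n$, and $\Delta_n(t)\leq Ce^{2Lt}$ by \eqref{e:crude}. Hence
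\[
\Delta_{n-k}(N)\leq Ce^{2LN}(2LN)^k/k!,
\]
which is at most $Ce^{-N}$ if $k/N$ exceeds a constant depending on $L$. Choose $n/N$ accordingly. For $n\geq(L+3)N$, the claim on $X$ follows from \eqref{e:HL}.
\end{proof}

\section{Entropy balance for the many-particle dynamics}\label{s:entropy}

We measure the solution relative to the uniform flow of gap $a$ by setting
\begin{gather*}
D_i:=x_i-ai-V(a)t,\qquad u_i:=y_i-a,\qquad v_i:=\dot D_i,\\
w_i:=V(y_i)-V(a),\qquad W_i:=\int_a^{y_i}\bigl(V(y)-V(a)\bigr)\dd y .
\end{gather*}
The following quantities do not depend on $a$:
\[
z_i:=w_i-v_i,\qquad d_i:=|z_i|+|\dot y_i|,\qquad E_i:=\tfrac12\dot y_i^2-z_i\dot y_i .
\]
Since $\dot y_i=v_{i+1}-v_i$ and $0\leq V'\leq L$, we have
\begin{equation}\label{e:elem}
|v_i-w_i|\leq d_i,\qquad|v_{i+1}-w_i|\leq d_i,\qquad w_i^2\leq2LW_i .
\end{equation}
From $\dot W_i=(v_i+z_i)\dot y_i$ we get the entropy balance
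\begin{equation}\label{e:balance}
\dot W_i+E_i=\tfrac12\bigl(v_{i+1}^2-v_i^2\bigr).
\end{equation}
Integrating $z_i(t)=\int(w_i(t)-w_i(t-s))\,\mu_i(\mathrm ds)$ in time, we also find
\begin{equation}\label{e:zder}
z_i=\frac{\mathrm d}{\mathrm dt}(K_i*w_i),\qquad(K_i*w_i)(t):=\int_0^\infty K_i(s)\,w_i(t-s)\dd s .
\end{equation}

The term $E_i$ has no sign. The condition $2L\tau<1$ enters the proofs only through the next lemma, which shows that $E_i$ is coercive after integration in time.

\begin{lemma}\label{l:memory}
There exist $\nu_0,c_0>0$ with the following property. Let $0\leq t_0\leq t_1$, and let $\phi>0$ be Lipschitz on $[t_0,t_1]$ with $\dot\phi\leq\nu_0\phi$. If $|w_i|\leq\Omega$ on $(-\infty,t_0]$, then
\[
\int_{t_0}^{t_1}\phi\,\bigl(c_0d_i^2-E_i\bigr)\dd t\leq C\,\Omega^2\phi(t_0).
\]
\end{lemma}

\begin{proof}
For $t\geq t_0$, Fubini's theorem gives
\[
z_i(t)=\int_{t_0}^tK_i(t-s)\dot w_i(s)\dd s+\int_{(t-t_0,\infty)}\bigl(w_i(t_0)-w_i(t-s)\bigr)\mu_i(\mathrm ds).
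\]
Therefore
\begin{equation}\label{e:zbound}
|z_i(t)|\leq L\int_{t_0}^tK_i(t-s)|\dot y_i(s)|\dd s+2\Omega K_i(t-t_0).
\end{equation}
By \eqref{K} we can choose $\nu_0\leq1/M$ such that $q:=L\sup_i\int_0^\infty K_i(s)e^{\nu_0s/2}\dd s<1/2$. Let $A$ and $Z$ be the norms of $\sqrt\phi\,\dot y_i$ and $\sqrt\phi\,z_i$ in $L^2(t_0,t_1)$. Since $\phi(t)\leq e^{\nu_0(t-s)}\phi(s)$ for $s\leq t$, Young's convolution inequality yields $Z\leq qA+C\Omega\sqrt{\phi(t_0)}$. The integral in the statement is at most $2c_0(A^2+Z^2)+AZ-A^2/2$. The claim follows if $2c_0(1+q^2)<1/2-q$.
\end{proof}

We now introduce the weights. Given $\beta>0$ and Lipschitz functions $\Psi_i(t)$, set
\begin{equation}\label{e:weight}
\phi_i:=\exp(-\beta D_i-\Psi_i).
\end{equation}
The inequality $1-e^{-r}\leq r$ gives $\phi_i-\phi_{i+1}\leq\phi_i(\beta u_i+\Psi_{i+1}-\Psi_i)$. Multiply \eqref{e:balance} by $\phi_i$ and sum by parts over $\Z$. For summable weights we obtain
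\begin{equation}\label{e:master}
\frac{\mathrm d}{\mathrm dt}\sum_i\phi_iW_i\leq\sum_i\phi_i\bigl(-E_i+\beta B_i+T_i\bigr),
\end{equation}
where
\[
B_i:=\tfrac12u_iv_{i+1}^2-v_iW_i,\qquad T_i:=\tfrac12(\Psi_{i+1}-\Psi_i)v_{i+1}^2-\dot\Psi_iW_i .
\]
By concavity, the leading part of $B_i$ has the right sign.

\begin{lemma}\label{l:B}
We have $B_i\leq3W_id_i+\frac12|u_i|d_i^2$.
\end{lemma}

\begin{proof}
By \eqref{e:elem}, $-v_iW_i\leq-w_iW_i+W_id_i$. It remains to show that
\[
\tfrac12u_iv_{i+1}^2\leq w_iW_i+2W_id_i+\tfrac12|u_i|d_i^2 .
\]
Recall that $V$ lies above its chords. If $u_i\geq0$, this gives $0\leq\frac12u_iw_i\leq W_i$, and we use $v_{i+1}^2\leq(w_i+d_i)^2$. If $u_i<0$, it gives $W_i\leq\frac12|u_i||w_i|$, with $w_i\leq0$. The case $w_i=0$ is then trivial. Otherwise
\[
\tfrac12u_iv_{i+1}^2\leq-\frac{W_i}{|w_i|}\,v_{i+1}^2\leq-\frac{W_i}{|w_i|}\bigl(w_i^2-2|w_i|d_i\bigr)=w_iW_i+2W_id_i.\qedhere
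\]
\end{proof}

The following bounds will take the place of the maximum principle.

\begin{lemma}\label{l:apriori}
Let $N$ be large, and let the kernels and gaps be $n$-periodic with $N\leq n\leq CN$. Set $G(t):=\sqrt N+\max_iV(y_i(t))^2$. Then, for $a\in[y_*,y^*]$ and $0\leq t\leq N$,
\begin{gather}
\int_0^N\sum_{i=1}^nd_i^2\dd t\leq CN,\qquad\sum_{i=1}^n\bigl(v_i^2+w_i^2+(u_i^-)^2\bigr)\leq CN,\label{e:ap1}\\
|u_i|\leq C\sqrt N,\qquad W_i\leq CG\leq CN,\qquad\int_0^NG\dd t\leq CN^{3/2}.\label{e:ap2}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step I.} Sum \eqref{e:balance} over a period and apply Lemma~\ref{l:memory} with $\phi=1$ and $t_0=0$. This bounds $\sum W_i(t)$ and $\int_0^N\sum d_i^2$ by $CN$. Then $\sum w_i^2\leq CN$ by \eqref{e:elem}. By \eqref{e:zbound} we have $|z_i(t)|\leq C\|\dot y_i\|_{L^2(0,N)}+C$, whence $\sum v_i^2\leq CN$. Since $V$ lies below a line of positive slope, $u_i^-\leq C(1+|w_i|)$. This proves \eqref{e:ap1}.

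\textbf{Step II.} Suppose that $y_i(t_0)=\sqrt N$ and $y_i\geq\sqrt N$ on $[t_0,t]\subset[0,N]$. Since $\dot x_{i+1}\leq v_{\max}$, on this interval
\[
\dot y_i\leq v_{\max}-V(y_i)+z_i\leq MN^{-1/2}+z_i .
\]
By \eqref{e:zder}, $\int_{t_0}^tz_i\leq2\tau\sup|w_i|\leq C\sqrt N$. Hence $|u_i|\leq C\sqrt N$. Moreover $W_i\leq Cu_i$ if $u_i\geq0$, and $W_i\leq|u_iw_i|\leq C(1+w_i^2)$ otherwise. So $W_i\leq CG\leq CN$.

\textbf{Step III.} With $\ell^2$ norms taken over a period, $\max v_i^2\leq n^{-1}\|v\|^2+2\|v\|\|\dot y\|$. Therefore $G\leq C\sqrt N(1+\|\dot y\|)+C\|z\|^2$. We conclude by \eqref{e:ap1} and the Cauchy-Schwarz inequality in time.
\end{proof}

\section{Convergence via local comparison (proof of Theorem~\ref{t:large})}\label{s:conv}

By Lemma~\ref{l:ring}, we may work in the setting of Lemma~\ref{l:apriori}. Sums now run over $\Z$ unless stated otherwise.

\subsection{Local comparison with uniform flows}

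Set
\[
\beta:=N^{-5/8},\qquad P(s):=\int_0^s\min\{y^*,N^{-7/8}r\}\dd r .
\]

\begin{proposition}\label{p:compare}
Let $a\in[y_*,y^*]$, $j\in\Z$, $\ell\in\R$ and $0\leq t_0\leq t_1\leq N$, with $t_1-t_0\leq N^{3/4}$. If $D_i(t_0)\geq\ell-P(|i-j|)$ for all $i$, then
\[
D_j(t_1)\geq\ell-CN^{5/8}\log N-C\beta\int_{t_0}^{t_1}G\dd t .
\]
\end{proposition}

\begin{proof}
In \eqref{e:weight} take
\[
\Psi_i:=2\beta P(s_i)+\Gamma,\qquad s_i(t):=1+|i-j|+4L(t-t_0),\qquad\Gamma(t):=C_1\beta^2\int_{t_0}^tG,
\]
with $C_1$ to be chosen. The hypothesis gives
\begin{equation}\label{e:sum0}
\sum_i\phi_i(t_0)\leq e^{-\beta\ell}\sum_ie^{-\beta P(|i-j|)}\leq CNe^{-\beta\ell}.
\end{equation}
By \eqref{e:ap1}, $\dot\phi_i\leq\beta|v_i|\phi_i\leq CN^{-1/8}\phi_i\leq\nu_0\phi_i$. In particular the weights remain summable.

The function $P'$ is concave and vanishes at $0$, and $s_i\geq1$. Hence $\Psi_{i+1}-\Psi_i\leq2\beta P'(s_i+1)\leq4\beta P'(s_i)$. Also $\dot\Psi_i=8L\beta P'(s_i)+\dot\Gamma$, while $v_{i+1}^2\leq4LW_i+2d_i^2$ by \eqref{e:elem}. Thus
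\[
T_i\leq4\beta y^*d_i^2-\dot\Gamma W_i .
\]
Lemma~\ref{l:B}, \eqref{e:ap2} and \eqref{e:elem} give
\[
\beta B_i\leq\Bigl(\frac{c_0}4+CN^{-1/8}\Bigr)d_i^2+C\beta^2GW_i,\qquad\beta^3|v_i|\leq C\beta^2\bigl(\beta^2+W_i+d_i^2\bigr).
\]

Consider $F:=\sum_i\phi_i(W_i+\beta^2)$. We combine \eqref{e:master} with $\dot\phi_i\leq(\beta|v_i|-\dot\Gamma)\phi_i$. For $C_1$ and then $N$ large, the three bounds above give
\[
\dot F\leq\sum_i\phi_i\bigl(c_0d_i^2-E_i\bigr).
\]
Apply Lemma~\ref{l:memory} to each car, with $\Omega=C\sqrt N$. Using $W_i\leq CN$ and \eqref{e:sum0}, we get
\[
\beta^2\phi_j(t_1)\leq F(t_1)\leq CN\sum_i\phi_i(t_0)\leq CN^2e^{-\beta\ell}.
\]
Take logarithms, and note that $P(s_j(t_1))\leq CN^{-7/8}N^{3/2}=CN^{5/8}$.
\end{proof}

\subsection{The lower bound for the positions}

Let $\zeta(t,\xi)$ be the average of $X(t,\cdot)$ over $[\xi,\xi+y^*N^{7/8}]$. Then
\[
0\leq\zeta-X\leq CN^{7/8},\qquad\zeta_\xi\in[y_*,y^*],\qquad|\zeta_{\xi\xi}|\leq N^{-7/8}.
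\]
Fix $j$ and times $t_0\leq t_1=t_0+h\leq N$ with $h\leq N^{3/4}$, and take $a:=\zeta_\xi(t_0,j)$. Then
\begin{equation}\label{e:taylor}
|\zeta(t_0,\xi)-\zeta(t_0,j)-a(\xi-j)|\leq P(|\xi-j|).
\end{equation}
Let $\lambda$ be a supergradient of $V$ at $a$, so that $V^*(\lambda)=V(a)-\lambda a$. Averaging the inequality contained in \eqref{e:HL} and using \eqref{e:taylor}, we find
\[
\zeta(t_1,j)\leq\zeta(t_0,j+\lambda h)+hV^*(\lambda)\leq\zeta(t_0,j)+hV(a)+CN^{5/8}.
\]

Set $\mathcal E(t):=\sup_i\{\zeta(t,i)-x_i(t)\}$. By \eqref{e:taylor}, Proposition~\ref{p:compare} applies with $\ell=\zeta(t_0,j)-aj-V(a)t_0-\mathcal E(t_0)$. Together with the last display, and since $j$ is arbitrary, it yields
\[
\mathcal E(t_1)\leq\mathcal E(t_0)+CN^{5/8}\log N+C\beta\int_{t_0}^{t_1}G\dd t .
\]
Divide $[0,N]$ into $\lceil N^{1/4}\rceil$ equal steps. Since $\mathcal E(0)\leq CN^{7/8}$, \eqref{e:ap2} gives
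\[
X(N,j)-x_j(N)\leq\mathcal E(N)\leq CN^{7/8}\log N .
\]

\subsection{The upper bound for the positions}

Fix $j$, and let $\lambda:=\Lambda(N,j)$ and $R:=\lceil\sqrt N\rceil$. Let $(p_i(t))_i$ be the law of the sum of two independent variables. The first is uniform on $\{j,\dots,j+R-1\}$, and the second is Poisson with mean $\lambda(N-t)$. Then $\dot p_i=\lambda(p_i-p_{i-1})$, so that
\[
\frac{\mathrm d}{\mathrm dt}\sum_ip_ix_i=\sum_ip_i\bigl(V(y_i)-\lambda y_i-z_i\bigr)\leq V^*(\lambda)+\Bigl(\frac1R\sum_{i=1}^nz_i^2\Bigr)^{1/2}.
\]
Here we used that each residue class modulo $n$ has probability at most $1/R$. By \eqref{e:ap1}, the time integral of the last term is at most $CN^{3/4}$.

At $t=0$, the Lipschitz bound on the data gives $\sum p_ix_i\leq X(0,j+\lambda N)+C\sqrt N$. At $t=N$, for $0\leq k<R$, \eqref{e:ap1} gives
\[
x_j\leq x_{j+k}+\sum_{i=j}^{j+k-1}u_i^-\leq x_{j+k}+C\sqrt{RN}.
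\]
Hence $x_j(N)\leq X(N,j)+CN^{3/4}$. This completes the proof of Theorem~\ref{t:large}.\qed

\subsection{Strong convergence of the gaps}

\begin{proof}[Proof of Corollary~\ref{c:limit}]
We have $|\mathsf X^\eps(0,\cdot)-\overline X|\leq\eps y^*$. The first claim follows from \eqref{e:rate} by scaling and contraction. The second follows by Riemann sums, because $\rho(t,x)\dd x$ is the image of $\mathrm d\xi$ under $\mathsf X(t,\cdot)$.

Write $Y^\eps:=\mathsf X^\eps_\xi$ and $Y:=\mathsf X_\xi$. Then $\mathsf X^\eps_t=V(Y^\eps)+\mathcal R^\eps$, where $|\mathcal R^\eps|\leq d_i(t/\eps)$ on the $i$-th cell. By Lemma~\ref{l:ring} and \eqref{e:ap1}, $\mathcal R^\eps=O(\sqrt\eps)$ in $L^2_{\rm loc}$. Let $\Lambda$ be the minimizer associated with $\mathsf X$, and set
\[
\mathcal B^\eps:=V(Y)+\Lambda(Y^\eps-Y)-V(Y^\eps)=\Lambda\,(\mathsf X^\eps-\mathsf X)_\xi-(\mathsf X^\eps-\mathsf X)_t+\mathcal R^\eps .
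\]
By concavity, $\mathcal B^\eps\geq0$. Take a non-negative $\varphi\in C_c^\infty((0,\infty)\times\R)$. Since $0\leq\Lambda\leq L$, the one-sided bound \eqref{e:Ol} implies that $(\varphi\Lambda)(t,\cdot)$ has bounded variation, uniformly in $t$. Integrating by parts, we find $\iint\varphi\,\mathcal B^\eps\leq C_\varphi\eps^{1/8}|\log\eps|$.

As a function of $Y^\eps$, the quantity $\mathcal B^\eps$ is convex and vanishes at $Y$. Strict concavity of $V$ near $[y_*,y^*]$ thus gives $|Y^\eps-Y|\leq\eta+C_\eta\mathcal B^\eps$ for every $\eta>0$. The last claim follows.
\end{proof}

\section{Stability of uniform flows (proof of Theorem~\ref{t:small})}\label{s:stab}

Replacing $x_i$ by $2bi-x_i$ and $V(y)$ by $-V(2b-y)$ if necessary, we assume $V''(b)<0$. Fix $\eta\in(0,b)$ such that $V''<0<V'<1/(2\tau)$ on $[b-2\eta,b+2\eta]$. Outside this interval, redefine $V$ by its tangent on the left and by a constant on the right. After enlarging $M$, the new law satisfies \eqref{V} with $2L\tau<1$.

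It suffices to prove \eqref{e:stab} for the new law. Indeed, for small $\delta$ the solution then never sees the modification, and Theorem~\ref{t:large} and Corollary~\ref{c:limit} apply.

Let $I:=[b-\eta,b+\eta]$ and $\delta\leq\min\{\eta/4,1/2\}$. Suppose that all gaps lie in $I$ up to a time $t^*$. We show that $|y_i-b|\leq C\delta^{1/4}$ on $[0,t^*]$, with constants that depend only on $V,b,\tau,M$. For small $\delta$, \eqref{e:stab} then follows from the continuity of $\sup_i|y_i(t)-b|$ in $t\geq0$.

All times below belong to $[0,t^*]$. For $a\in I$ and $\lambda:=V'(a)$, Taylor's formula and the error formula for the trapezoidal rule give
\begin{equation}\label{e:local}
\begin{gathered}
cu_i^2\leq W_i\leq Cu_i^2,\qquad w_i-\lambda u_i\leq-cu_i^2,\\
\bigl|\tfrac12w_i^2-\lambda W_i\bigr|\leq C|u_i|^3,\qquad w_i\bigl(W_i-\tfrac12u_iw_i\bigr)\geq cu_i^4 .
\end{gathered}
\end{equation}
We write $D(t,\xi):=x(t,\xi)-a\xi-V(a)t$.

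\subsection{Two refined comparison estimates}

The first estimate is the upper Hopf-Lax inequality, now with a logarithmic error.

\begin{lemma}\label{l:up}
Let $a\in I$, $\lambda=V'(a)$ and $t_1=t_0+R\geq t_0$. For all $\xi_1\in\R$,
\[
x(t_1,\xi_1)\leq x(t_0,\xi_1+\lambda R)+R\bigl(V(a)-\lambda a\bigr)+C\log(2+R).
\]
\end{lemma}

\begin{proof}
Set $\gamma(t):=\xi_1+\lambda(t_1-t)$. The claim is that $D(t_1,\gamma(t_1))\leq D(t_0,\gamma(t_0))+C\log(2+R)$. We average $D$ around $\gamma$ with the probability density
\[
p(t,\xi):=\frac{2}{\pi r(1+\theta^2)^2},\qquad\theta:=\frac{\xi-\gamma(t)}{r(t)},\qquad r(t):=\bigl(r_0^2+\min\{t-t_0,t_1-t\}\bigr)^{1/2}.
\]
For $r_0\geq1$ we have $|\dot r|\leq1/r$ and $|p_t|\leq Cp/r$, with $C$ independent of $r_0$. Fix $r_0$ so large that $|p_t|\leq p/M$.

Let $u,w$ be the step functions equal to $u_i,w_i$ on $(i,i+1)$. By \eqref{e:zder}, $D_t=w+g_t$, where $g:=(\xi-i)u_i-K_i*w_i$ on $(i,i+1)$ is bounded. The average $\overline D(t):=\int pD\dd\xi$ satisfies
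\[
\frac{\mathrm d\overline D}{\mathrm dt}=\int p\,\bigl(w-\lambda u+\dot r\,\theta u+g_t\bigr)\dd\xi .
\]
Integrate over $[t_0,t_1]$, treating the last term by parts. By \eqref{e:local},
\begin{equation}\label{e:avg}
\overline D(t_1)-\overline D(t_0)\leq C+\iint p\Bigl(-cu^2+\frac{|\theta u|+C|g|}{r}\Bigr).
\end{equation}
We have $p(t,\xi)\leq e^{(t-s)/M}p(s,\xi)$ for $t_0\leq s\leq t$. So \eqref{K} and Young's convolution inequality give $\iint pg^2\leq C\iint pu^2+C$, where the last constant accounts for times before $t_0$. Moreover $\int p\,\theta^2\dd\xi\leq C$.

By the Cauchy-Schwarz inequality, the right-hand side of \eqref{e:avg} is therefore at most $C+C\int_{t_0}^{t_1}r^{-2}\leq C\log(2+R)$. Finally, at $t_0$ and $t_1$ we have $|\overline D(t)-D(t,\gamma(t))|\leq Cr_0$.
\end{proof}

The second estimate is \eqref{e:master} with weights that move along a characteristic. Given $a\in I$, $j\in\Z$ and $t_0\leq t_1$, set
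\begin{equation}\label{e:moving}
\gamma(t):=j+V'(a)(t_1-t),\qquad\Psi_i(t):=\Pi\bigl(i-\gamma(t)\bigr)+\omega\,(t_1-t),
\end{equation}
where $\Pi\in C^{1,1}(\R)$ and $\omega\geq0$.

\begin{lemma}\label{l:cacc}
There exist $\beta_0,\sigma_0>0$ with the following property. Let $0<\beta\leq\beta_0$, and let $\sigma_i(t)\in[0,\sigma_0]$ satisfy
\[
\omega\leq\sigma_i^2,\qquad|\Pi'|\leq\sigma_i\quad\text{and}\quad|\Pi''|\leq\sigma_i^2\quad\text{on }[i-\gamma,\,i+1-\gamma].
\]
Assume that $\sum_i\phi_i(t_0)<\infty$, and that $|u_i|\leq\Omega$ on $(-\infty,t_0]$ for all $i$. Then
\[
\sum_i(\phi_iW_i)(t_1)\leq C\Omega^2\sum_i\phi_i(t_0)+C_\beta\int_{t_0}^{t_1}\sum_i\sigma_i^4\phi_i\dd t .
\]
\end{lemma}

\begin{proof}
For small $\beta_0,\sigma_0$ we have $|\dot\phi_i|\leq\nu_0\phi_i$. By \eqref{e:elem} and \eqref{e:local},
\[
B_i\leq-cu_i^4+Cu_i^2d_i+Cd_i^2 .
\]
After decreasing $\beta_0$ and $c$, this gives $\beta B_i\leq-c\beta u_i^4+\frac{c_0}2d_i^2$.

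Next, with $\Pi'$ evaluated at $i-\gamma$, we have $\Psi_{i+1}-\Psi_i=\Pi'+O(\sigma_i^2)$ and $\dot\Psi_i=\lambda\Pi'-\omega$. Therefore, for small $\sigma_0$,
\begin{align*}
T_i&\leq\Pi'\bigl(\tfrac12w_i^2-\lambda W_i\bigr)+C\sigma_i^2u_i^2+C\sigma_i\bigl(|u_i|d_i+d_i^2\bigr)\\
&\leq C\sigma_i|u_i|^3+C\sigma_i^2u_i^2+\tfrac{c_0}2d_i^2 .
\end{align*}
Young's inequality now gives $\beta B_i+T_i\leq c_0d_i^2+C_\beta\sigma_i^4$. Integrate \eqref{e:master} and apply Lemma~\ref{l:memory}.
\end{proof}

\subsection{A maximum principle for averaged gaps}

\begin{proposition}\label{p:osc}
For all $i\in\Z$, $k\geq0$ and $t\in[0,t^*]$,
\[
|x_{i+k}(t)-x_i(t)-bk|\leq2\delta k+C\log(1/\delta).
\]
\end{proposition}

\begin{proof}
For $h>0$ let
\[
m(h):=\sup_{i\in\Z,\ k\geq0,\ t\in[0,t^*]}\bigl\{|x_{i+k}(t)-x_i(t)-bk|-(\delta+h)k\bigr\}.
\]
The speeds are bounded, so $0\leq m(h)\leq Ct^*$ for all $h$. Fix $h\leq\delta$ and put $R:=C_2(2+m(h))/h^2$, where $C_2\geq1$ is chosen in Step~I. We claim that
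\begin{equation}\label{e:improve}
m(4h)\leq C\log R .
\end{equation}
This implies $m(4h)\leq\frac12m(h)+C\log(1/h)$. Iterating along $h=4^{-l}\delta$ and using the bound $m\leq Ct^*$, we get $m(\delta)\leq C\log(1/\delta)$, as required.

To prove \eqref{e:improve}, fix $j$ and $t_1$. Set $t_0:=(t_1-R)^+$, $a:=b+\delta+3h$ and $\ell:=D_j(t_1)$, and let $\gamma$ be as in \eqref{e:moving}.

\textbf{Step I.} We bound $D$ from below on the boundary of the region $\{t_0\leq t\leq t_1,\ \xi\leq\gamma(t)\}$. By Lemma~\ref{l:up},
\begin{equation}\label{e:side}
D(t,\gamma(t))\geq\ell-C\log R,\qquad t_0\leq t\leq t_1 .
\end{equation}
We also claim that
\begin{equation}\label{e:bottom}
D(t_0,\xi)\geq\ell-C\log R+2h\bigl(\gamma(t_0)-\xi\bigr),\qquad\xi\leq\gamma(t_0).
\end{equation}
If $t_0=0$, this follows from \eqref{e:side} and $D_\xi(0,\cdot)\leq-3h$.

If $t_0=t_1-R$, we use a second characteristic. Let $a':=a-h$ and $\Delta:=(V'(a')-V'(a))R\geq chR$. By concavity,
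\[
R\bigl(V(a')+V'(a')(a-a')-V(a)\bigr)\leq h\Delta .
\]
Lemma~\ref{l:up} with $a'$ in place of $a$ therefore gives $D(t_0,\gamma(t_0)+\Delta)\geq\ell-h\Delta-C\log R$. By the definition of $m(h)$, for $\xi\leq\gamma(t_0)$,
\[
D(t_0,\xi)\geq D(t_0,\gamma(t_0)+\Delta)+2h\bigl(\gamma(t_0)+\Delta-\xi\bigr)-m(h)-C .
\]
Choose $C_2$ so that $h\Delta\geq ch^2R\geq m(h)$. Then \eqref{e:bottom} follows.

\textbf{Step II.} Apply Lemma~\ref{l:cacc} with $\beta:=\min\{\beta_0,\sigma_0/(4\eta)\}$, $\omega=0$, $\Omega=2\eta$ and
\[
\Pi(s):=\int_0^{s^+}\min\{\sigma_0,\sigma_0^2r\}\dd r,\qquad\sigma_i:=\sigma_0\mathbf 1_{\{i\geq\gamma-1\}} .
\]
Note that $\Pi(s)\geq\sigma_0s^+-1$ and $|D_\xi|\leq2\eta$. So \eqref{e:side} gives
\[
\phi_i\leq R^Ce^{-\beta\ell}e^{-\sigma_0|i-\gamma|/2}\qquad\text{for }i\geq\gamma-1 .
\]
Together with \eqref{e:bottom} and $1/h\leq R$, this also gives $\sum_i\phi_i(t_0)\leq R^Ce^{-\beta\ell}$. Consequently, the numbers $f_i:=e^{-\beta(D_i(t_1)-\ell)/2}$ satisfy
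\[
f_j=1,\qquad\sum_{i<j}|f_{i+1}-f_i|^2\leq C\sum_{i<j}f_i^2W_i(t_1)\leq R^C .
\]
Hence $f_{j-k}\leq1+\sqrt k\,R^C$. Taking logarithms, we obtain at time $t_1$
\[
x_j-x_{j-k}\leq ak+C\log R+C\log(1+k)\leq(b+\delta+4h)k+C\log R .
\]

\textbf{Step III.} Now take $a:=b-\delta-3h$ and $a':=a+h$. The second characteristic then lies to the left of $\gamma$. Steps~I and~II apply in the region $\xi\geq\gamma(t)$, with $\Pi(-s)$ in place of $\Pi(s)$ and $\sigma_i=\sigma_0\mathbf 1_{\{i\leq\gamma\}}$, because Lemma~\ref{l:cacc} allows either sign of $\Pi'$. They give
\[
x_{j+k}-x_j\geq(b-\delta-4h)k-C\log R .
\]
This completes the proof of \eqref{e:improve}.
\end{proof}

\subsection{From averaged gaps to individual gaps}

Fix $j$ and $t_1$. Take $a=b$, $t_0=0$, $\ell:=D_j(t_1)$, and $\gamma$ as in \eqref{e:moving}. By Lemma~\ref{l:up} and Proposition~\ref{p:osc}, there is a constant $C_3$ such that
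\[
D_i(t)\geq\ell-2\delta|i-\gamma(t)|-C_3\log(1/\delta)-C_3\log(2+t_1-t),\qquad0\leq t\leq t_1 .
\]
For $\delta\leq\sigma_0$, we use Lemma~\ref{l:cacc} with
\[
\Pi(s):=\sqrt{1+\delta^2s^2},\qquad\omega:=\delta^2,\qquad\sigma_i:=\delta,\qquad\Omega:=\delta,\qquad\beta:=\min\Bigl\{\beta_0,\frac14,\frac1{6C_3}\Bigr\}.
\]
Since $\log(2+s)\leq2\log(1/\delta)+\delta^2(2+s)$, the weights satisfy
\[
\phi_i(t)\leq C\delta^{-1/2}e^{-\beta\ell}\exp\Bigl(-\frac\delta2|i-\gamma(t)|-\frac{\delta^2}2(t_1-t)\Bigr).
\]
Therefore
\[
e^{-\beta\ell-1}W_j(t_1)\leq C\delta^{-1/2}e^{-\beta\ell}\bigl(\delta^2\cdot\delta^{-1}+\delta^4\cdot\delta^{-3}\bigr)\leq C\delta^{1/2}e^{-\beta\ell}.
\]
By \eqref{e:local}, $|y_j(t_1)-b|\leq C\delta^{1/4}$. This proves Theorem~\ref{t:small}.\qed

\section{Two counterexamples}\label{s:counter}

\subsection{Stop-and-go waves (proof of Theorem~\ref{t:above})}

\textbf{Step I.} We look for a neutral mode of the linearized system. Let
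\[
\hat\mu(\omega):=\int e^{-\ii\omega s}\mu(\mathrm ds),\qquad g(\omega):=\frac2\omega\int\sin(\omega s)\,\mu(\mathrm ds),\qquad m(\omega,k):=\hat\mu(\omega)\,\frac{e^{\ii k}-1}{\ii\omega}.
\]
The function $g$ is smooth and even, with $g(0^+)=2\tau$ and $g(\infty)=0$. Since $V''(b)\neq0$, Sard's theorem provides $a$ arbitrarily close to $b$ such that $\lambda:=V'(a)$ satisfies $2\tau\lambda>1$ and $1/\lambda$ is a regular value of $g$. Let $\omega_0>0$ be the largest root of $\lambda g=1$. Note that $\hat\mu(\omega_0)\neq0$.

Where $\hat\mu\neq0$, put $J(\omega):=1+\ii\omega/(\lambda\hat\mu(\omega))$. A direct computation gives
\begin{equation}\label{e:disp}
\lambda m-1=\frac{\lambda\hat\mu}{\ii\omega}\bigl(e^{\ii k}-J\bigr),\qquad|J|^2-1=\frac{\omega^2}{\lambda^2|\hat\mu|^2}(1-\lambda g).
\end{equation}
Hence $\lambda m(\omega_0,k_0)=1$ for some real $k_0$. By \eqref{e:disp} and the maximality of $\omega_0$, we have $\lambda m(l\omega_0,lk_0)\neq1$ for all integers $l$ with $|l|\geq2$. Finally, since $g'(\omega_0)\neq0$, the curve $J$ crosses the unit circle transversally. So $\partial_\omega m$ and $\partial_km$ are linearly independent over $\R$ at $(\omega_0,k_0)$.

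\textbf{Step II.} For a continuous $2\pi$-periodic function $f$ with mean $\langle f\rangle$, define
\[
\mathcal A_{\omega,k}f(\theta):=\frac1\omega\int\mu(\mathrm ds)\int_{\theta-\omega s}^{\theta-\omega s+k}\bigl(f(r)-\langle f\rangle\bigr)\dd r .
\]
This operator is compact and takes values in the space $\mathcal C_0$ of continuous periodic functions with zero mean. It multiplies $e^{\ii l\theta}$ by $m(l\omega,lk)$ for $l\neq0$. The map $(\omega,k,f)\mapsto\mathcal A_{\omega,k}f$ is $C^1$ for $\omega>0$.

For $h\in\mathcal C_0$ with vanishing Fourier modes $\pm1$, put $H:=\cos+\,h$ and
\[
\mathcal F(\alpha,h,\omega,k):=H-\mathcal A_{\omega,k}\Bigl[H\int_0^1V'(a+r\alpha H)\dd r\Bigr]\in\mathcal C_0 .
\]
This map is $C^1$ near $(0,0,\omega_0,k_0)$ and vanishes at that point. By Step~I and the Fredholm alternative, its derivative there with respect to $(h,\omega,k)$ is an isomorphism. For small $\alpha\neq0$, the implicit function theorem yields $\omega$, $k$ and a small non-constant $U:=\alpha H\in\mathcal C_0$ with $U=\mathcal A_{\omega,k}V(a+U)$.

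\textbf{Step III.} Let $\overline v:=\langle V(a+U)\rangle$, and let $\Xi$ be a periodic solution of
\[
\omega\,\Xi'(\theta)=\int V\bigl(a+U(\theta-\omega s)\bigr)\mu(\mathrm ds)-\overline v .
\]
Then $\Xi(\theta+k)-\Xi(\theta)=U(\theta)$. Hence $x_i(t):=ai+\overline vt+\Xi(\omega t+ki)$ solves \eqref{e:model}, with gaps $a+U(\omega t+ki)$ as close to $b$ as we wish. By contraction, $X(t,\xi)=a\xi+V(a)t+O(1)$. Since $V''\neq0$ near $a$, the strict Jensen inequality gives $\kappa:=\overline v-V(a)\neq0$.\qed

\subsection{An overcompressed queue (proof of Theorem~\ref{t:cut})}

All drivers have the same kernel $\mu$, with tail $K$, and all speeds lie in $[0,1]$.

\textbf{Step I.} Consider one car braking behind a fixed obstacle. Its gap $q$ is non-increasing and solves
\[
q(t)=2-t\quad(t\leq0),\qquad\dot q(t)=-\int V(q(t-s))\,\mu(\mathrm ds)\quad(t>0).
\]
We claim that $q(t_*)=1-2\kappa$ for some $t_*,\kappa>0$. Otherwise $u:=q-1$ would be non-negative.

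In the optimal velocity model, $u$ would solve $\tau\ddot u+\dot u+u=0$, whose nonzero solutions change sign when $\tau>1/4$. In Newell's model, it would solve $\dot u(t)=-u(t-\tau)$ for $t>\tau$. When $\tau>1/e$, this equation has no eventually positive solution \cite{GL}. So $u$ has a first zero, and $\dot u<0$ just after it. Both cases are contradictory.

\textbf{Step II.} Take $x_0(0)=0$. For $t\leq0$, let $y_i=1$ if $i\geq0$ and $y_i=b$ if $i<0$, with $b$ large. The cars $i\geq0$ never move. For $i<0$, let $S_i$ be the first time at which $y_i=2$. Car $i$ has speed $1$ until $S_i$. We show by induction that $S_i$ is finite and that
\begin{equation}\label{e:park}
y_i(t)\leq1-\kappa\qquad\text{for }t\geq S_i+t_* .
\end{equation}
For $i=-1$ this is Step~I, with $S_{-1}=b-2$.

Assume it for $i+1$. Then $\dot x_{i+1}(t)\leq K(t-S_{i+1}-t_*)$ for $t\geq S_{i+1}+t_*$, so car $i+1$ travels at most $t_*+\tau$ after time $S_{i+1}$. As $y_i=b$ until $S_{i+1}$, it follows that
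\[
b-2\leq S_i-S_{i+1}\leq b+t_*+\tau .
\]
Thus car $i+1$ travels at most $\sigma:=\int_{b-2-t_*}^\infty K$ after time $S_i$. Gronwall's lemma gives $|y_i(S_i+t)-q(t)|\leq\sigma e^t$ for $t\geq0$. Hence, for $t\geq S_i+t_*$,
\[
y_i(t)\leq1-2\kappa+\sigma e^{t_*}+\sigma .
\]
This proves \eqref{e:park} if $b$ is large enough, independently of $i$.

At time $t_k:=k(b+t_*+\tau)+t_*$ we therefore have $x_{-k}(t_k)\geq-k(1-\kappa)$. On the other hand, $X(t,0)=0$ and $X_\xi\geq1$, so $X(t_k,-k)\leq-k$. The difference is at least $\kappa k$, which grows linearly in $t_k$.\qed

\end{document}
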